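\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ks}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Self-shrinkers in $\R^3$ with any number of ends and every large genus}
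\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge2$ and every $g\ge CN^3\log N$, where $C$ is an absolute constant, we construct a properly embedded self-shrinker in $\R^3$ of genus $g$ with exactly $N$ ends, all asymptotically conical. The stackings of Shao and Zou realise the multiples of $N-1$ above an unspecified threshold. We reach the other genera by adding catenoidal bridges near the axis, which breaks most of the symmetry. The order $N^3\log N$ is optimal among stackings whose bridges have conformal length at least $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The historic framework and background}
A surface $\Sigma\subset\R^3$ with position vector $X$, unit normal $\nu$ and mean curvature $H=\Delta X\cdot\nu$ is a \emph{self-shrinker} if
\[
H+\tfrac12X\cdot\nu=0 .
\]
These surfaces model the singularities of mean curvature flow, and it is natural to ask which topological types they can have when properly embedded.

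In genus zero there are only the plane, the sphere and the cylinder \cite{Br}. One conical end occurs in every large genus \cite{Ng,KKM,BNS}, and so do two conical ends \cite{Ket,IW}. Hoffman, Mart\'in and White \cite{HMW} found examples with three ends in every large even genus. Shao and Zou \cite{SZ} then obtained any number $N\ge2$ of ends. They join $N$ copies of the plane by $m$ catenoidal bridges in each of the $N-1$ gaps, where $m$ is larger than an unquantified constant depending on $N$. The genus is $(N-1)(m-1)$. To our knowledge no other genera were known for $N\ge3$.

\subsection*{Brief discussion of the results}
We remove the divisibility condition and make the threshold quantitative.

\begin{theorem*}
There is an absolute constant $C$ with the following property. For all integers $N\ge2$ and $g\ge CN^3\log N$ there is a connected, properly embedded self-shrinker in $\R^3$ of genus $g$ with exactly $N$ ends, all asymptotically conical. For fixed $N$ these surfaces converge as varifolds to the plane with multiplicity $N$ as $g\to\infty$.

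For every $m\ge CN^2\log N$, the genus $(N-1)(m-1)$ is realised by a stacking with $m$ bridges in each gap and $m$ vertical planes of symmetry.
\end{theorem*}

In the other direction, we show in \ref{lower} that an $N$-fold stacking whose bridges have conformal length at least $h$ needs at least $h(N^3-N)/(96\pi)$ bridges. Our bridges have length at least $\log N$, and in this class both thresholds in the theorem have the optimal order. For bridges of length at least $1$, only the logarithm could possibly be removed. We do not determine all pairs $(g,N)$: shrinkers which are not stackings might have smaller genus.

\subsection*{Outline of strategy and main ideas}
We use the Linearised Doubling (LD) method of Kapouleas \cite{Kap} and Kapouleas and McGrath \cite{KM}. The matching conditions at the bridges are the critical point equations of an interaction energy, as in the doublings of Chu and Stern \cite{CS}. Its principal part gives force equations of the kind introduced by Traizet \cite{Tr}.

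We keep the alternating rings of bridges of \cite{SZ}. Their sizes are governed by a tridiagonal eigenvalue problem, as in \cite{Wi,CSW}. In every second gap we add a small regular polygon of bridges around the axis, and possibly one bridge on the axis (compare the polar bridges of \cite{Kap}). This produces any large total number of bridges, but reduces the order of the rotational symmetry from $m$ to a divisor $q$ of $m$, which may be as small as $3$.

The main task is therefore to invert the Hessian of the energy on all Fourier modes $k\in q\Z$, uniformly in $N$. There is a resonance near $k=m(1-\cos\frac\pi N)$. We confine it to an interval of length less than $3$ and control the Hessian elsewhere. An arithmetic argument then chooses $q$ and $m$ so that $q\Z$ misses this interval. The gluing itself follows the scheme of \cite{KM}. We prove it in full because we need constants which are polynomial in $m$ and independent of $N$.

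\subsection*{Organisation of the presentation}
Section 2 fixes notation and Section 3 treats the Jacobi operator of the plane. Section 4 introduces the LD solutions and the energy. Section 5 contains the balancing and non-degeneracy estimates. Sections 6 and 7 carry out the gluing, and Section 8 proves the theorem and the lower bound. The appendix collects some sums over regular polygons.

\section{Elementary geometry and notation}

We write $X=(x,z)\in\R^2\times\R$, $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$ and $x=e^{s+i\theta}$. The disc of centre $p$ and radius $a$ is $D_p(a)$, and $D(a)=D_0(a)$. For $q\ge3$, the group $\mathbf D_q$ is generated by $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/q$. \emph{Invariant} means $\mathbf D_q$-invariant. The letters $C,c_0$ and the symbol $O(\cdot)$ refer to positive absolute constants.

Let $\omega=-|X|^2/8$. Self-shrinkers are the minimal surfaces of $e^{2\omega}|dX|^2$. For the graph of $u$ with its upward normal,
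\begin{equation}\label{graph}
\frac{H+\frac12X\cdot\nu}{\nu\cdot e_3}=\Lc u-\Qc(u),\qquad
\Lc=\Delta-\tfrac12x\cdot\nabla+\tfrac12,\qquad
\Qc(u)=\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}.
\end{equation}
The operator $P=e^{\omega}\Lc e^{-\omega}=\Delta+1-r^2/16$ is a harmonic oscillator, with $L^2$ kernel spanned by $e^\omega x_1$ and $e^\omega x_2$. In cylindrical coordinates
\[
r^2P=\partial_s^2+\partial_\theta^2+V,\qquad V=r^2-r^4/16\le4 .
\]

Let $A$ be the $(N-1)\times(N-1)$ matrix with $A_{\ell\ell}=1$, $A_{\ell,\ell\pm1}=-\frac12$ and all other entries zero. Its eigenvalues are $1-\cos(j\pi/N)$, $1\le j<N$. Given $m$, put
\[
c=\cos(\pi/N),\qquad \Ks=mA,\qquad K=m(1-c).
\]
Then $2m/N^2\le K\le5m/N^2$ and $K\le\Ks\le2m$. For $N\ge3$ the second eigenvalue of $\Ks$ is $K+(1+2c)K$.

\section{Linear theory on $\R^2$}

\subsection*{Schauder estimates and the Green's function}
Put
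\[
\|f\|_0=\sup_x\langle x\rangle^{1/2}\|f\|_{C^{0,1/2}(D_x(1))},\qquad
\|u\|_2=|u(0)|+\sup|\nabla u|+\|\nabla^2u\|_0 .
\]
The next lemma is a variant of the estimates in \cite[Section 8]{KKM}, proved by the semigroup method of \cite{DL}.

\begin{lemma}\label{plane}
If $f$ is invariant and $\|f\|_0<\infty$, then the unique invariant solution of $\Lc u=f$ with $e^\omega u\in L^2$ satisfies $\|u\|_2\le C\|f\|_0$.
\end{lemma}

\begin{proof}
Let $\|f\|_0=1$ and $f_t=e^{t\Delta}f$. At time $-\log(1-t)$, the semigroup of $\Delta-\frac12x\cdot\nabla$ maps $f$ to $f_t(\sqrt{1-t}\,x)$. Hence
\[
u(x)=2f_1(0)-\int_0^1(1-t)^{-3/2}\big(f_t(\sqrt{1-t}\,x)-f_1(0)\big)\,dt .
\]
The integral converges because $\nabla f_t(0)=0$ by symmetry. For $t\le1$ and $j=1,2,3$ we have $|\nabla^jf_t(y)|\le Ct^{1/4-j/2}\langle y\rangle^{-1/2}$. Also $\langle\sqrt{1-t}\,x\rangle\ge\sqrt{1-t}\,\langle x\rangle$. The cases $j=2,3$ now bound $\|\nabla^2u\|_0$; for the H\"older quotient at $x,x'$, split the integral at $t=|x-x'|^2$.

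For $t\ge\frac12$ we have $|\nabla f_t(y)|\le C\min(|y|,|y|^{-1/2})$. This bounds $\nabla u$, since $\int_0^\infty\min(\lambda,\lambda^{-1/2})\,d\lambda/\lambda<\infty$.
\end{proof}

Let $G(x,x')$ be the integral kernel of $2\pi P^{-1}$ on $(\ker P)^\perp$. It is symmetric and $O(2)$-invariant. Hadamard's parametrix gives $G=U\log|x-x'|+U'$, with $U,U'$ smooth and $U=1+O(|x-x'|^2)$. So $\Gamma=G-\log|x-x'|$ is $C^1$, the function $\Gamma(x,x)$ is smooth and radial, and on compact sets
\begin{equation}\label{Gamma}
|\nabla^2\Gamma|\le C(1+|\log|x-x'||),\qquad|\nabla^j\Gamma|\le C_j|x-x'|^{2-j}\quad(j\ge3).
\end{equation}
In cylindrical coordinates we write $G=F+S$, where
\[
F=\log\Big|2\sinh\frac{\delta+i\vartheta}2\Big|,\qquad\delta=s-s',\quad\vartheta=\theta-\theta',\qquad S=\Gamma+\frac{s+s'}2 .
\]
The $k$th Fourier coefficient of $F$ in $\vartheta$ is $-e^{-|k\delta|}/(2|k|)$, or $|\delta|/2$ if $k=0$.

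\subsection*{The Fourier modes}
Write $G=\sum_kG_k(s,s')e^{ik\vartheta}$. For $k\ge0$, $k\ne1$, let $\psi_k^\pm$ solve $\partial_s^2\psi=(k^2-V)\psi$ and be bounded as $s\to\pm\infty$. Put $a_k^\pm=\partial_s\psi_k^\pm/\psi_k^\pm$. Then $G_k=G_{-k}$ is a constant multiple of $\psi_k^-(\min(s,s'))\,\psi_k^+(\max(s,s'))$, and $G_k(s,s)=1/(a_k^+-a_k^-)$.

We normalise $\psi_0^\pm=e^\omega\phi^\pm$, where $\phi^-=M(-\frac12,1,\frac{r^2}4)$ and $\phi^+=U(-\frac12,1,\frac{r^2}4)\sim r/2$ are the Kummer and Tricomi functions. Thus $\psi_0^-=1-r^2/4+O(r^4)$. The radius $R$ below is the balancing radius of \cite{SZ}. We also need the bounds on $\sigma$.

\begin{lemma}\label{radial}
There is $R\in(1,\sqrt5\,]$ such that $\psi_0^->0$ for $r\le R$, $\psi_0^+>0$ for $r\ge R$, and at $r=R$
\[
a_0^+=-a_0^-=:\sigma\in[R^2/2,\,5/2].
\]
Put $s_*=\log R$, $\gamma=1/(2\sigma)$ and $V_*=V(s_*)$. Then $0<V_*\gamma\le1$ and $G_0(\cdot,s_*)>0$. The function $G_0(s,s)$ has a non-degenerate critical point at $s_*$, with value $\gamma$.
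\end{lemma}

\begin{proof}
We have $\phi^-=1-\sum_{j\ge1}b_j(r^2/4)^j$ with $b_1=\frac12$ and $0<b_j\le2^{-j}$. So $\phi^-$ has a first zero $r_0\le\sqrt8$. On $(0,r_0)$ the function $-a_0^-$ increases to $\infty$ and is at least $r^2/2$. Summing geometric series gives $-a_0^-\le\frac14+\frac8{21}<\frac34$ at $r=1$, and $-a_0^-\le\frac{11}6$ at $r=\sqrt2$.

For $h=r-1/r$ and $h=r$ we have $\Lc h=-r^{-3}$ and $\Lc h=r^{-1}$ respectively. The Wronskian $re^{-r^2/4}(\phi^+h_r-h\phi^+_r)$ vanishes at infinity and has derivative $re^{-r^2/4}\phi^+\Lc h$. It follows that $\phi^+>0$ on $[1,\infty)$, and that there
\[
1-\frac{r^2}4<a_0^+<\frac{r^2+1}{r^2-1}-\frac{r^2}4 .
\]
Both functions $a_0^\pm$ satisfy $\partial_sa=-a^2-V<0$ on $[1,r_0)$. Their sum is positive at $r=1$ and tends to $-\infty$, so it has a simple zero $R$. If $R\le\sqrt2$ then $\sigma\le\frac{11}6$. Otherwise $\sigma\le a_0^+|_{r=\sqrt2}\le\frac52$. Finally $V_*\le R^2\le2\sigma$, and $\frac d{ds}G_0(s,s)=(a_0^++a_0^-)G_0(s,s)$.
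\end{proof}

For $k\ge3$ and $r\le3$, define functions of $s$ by
\[
\gamma_k=G_k(s,s),\qquad\gamma_k'=\tfrac12(a_k^++a_k^-)\gamma_k,\qquad\gamma_k''=a_k^+a_k^-\gamma_k .
\]

\begin{lemma}\label{modes}
\begin{enumerate}[(i)]
\item We have $\gamma_k<0$ and $\gamma_k''\ge\frac12\sqrt{k^2-4}$. Moreover
\[
\gamma_k=-\tfrac1{2k}+O(k^{-3}),\qquad\gamma_k'=O(k^{-2}),\qquad\gamma_k''=\tfrac k2+O(k^{-1}).
\]
\item Let $1\le|x|\le3$, $|x'|=\rho\le\frac1{10}$ and $k_1\ge3$. Any sum of terms $G_ke^{ik\vartheta}$ with distinct $|k|\ge k_1$ is $O(\rho^{k_1/2})$, together with its derivatives of order at most two in cylindrical coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\mp a_k^\pm(s)$ is the minimum of $\int(\psi_s^2+(k^2-V)\psi^2)$ over the corresponding half-line, subject to $\psi(s)=1$. Using $V\le4$ and the test function $e^{-k|\cdot-s|}$, we get $\sqrt{k^2-4}\le\mp a_k^\pm\le k+C/k$. This gives (i). Since $\sqrt{k^2-4}\ge2k/3$, it also bounds the $k$th term in (ii) by $Ck^2\rho^{2k/3}$.
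\end{proof}

\section{LD solutions}

\begin{definition}\label{config}
A \emph{configuration} consists of non-empty finite sets $L_1,\dots,L_{N-1}\subset D(5/2)$ and weights $\tau_p>0$ for $p\in L:=\bigsqcup L_\ell$, all invariant. Put $\tau=\min\tau_p$. The configuration is \emph{admissible} for an integer $m\ge10$ if
\[
|L|\le m^2,\qquad\tau_p\le m\tau,\qquad\tau\le m^{-C_0},
\]
and distinct elements of each $L_\ell\sqcup L_{\ell+1}$ are at least $10m^{-2}$ apart. Here $L_0=L_N=\emptyset$, and $C_0$ is a large absolute constant.
\end{definition}

For admissible configurations, $a\lesssim b$ means $|a|\le(m|\log\tau|)^Cb$. We choose $C_0$ so that the finitely many such factors occurring below are less than $\tau^{-1/100}$.

The set $L_\ell$ marks the bridges between sheets $\ell$ and $\ell+1$. The \emph{LD solutions} are
\[
\varphi_j=e^{-\omega}\Big(\sum_{p\in L_{j-1}}\tau_pG(\cdot,p)-\sum_{p\in L_j}\tau_pG(\cdot,p)\Big),\qquad1\le j\le N .
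\]
They satisfy $\Lc\varphi_j=0$ away from their poles. Applying \ref{plane} after a cutoff shows that their $\|\cdot\|_2$ norms outside $D(3)$ are $\lesssim\tau$.

Let $\varphi_j^{[a]}$ be obtained from $\varphi_j$ by replacing each $\log|x-p|$ with $\log\max(|x-p|,a)$. We call the configuration \emph{ordered} if
\begin{equation}\label{ordered}
\varphi^{[\sqrt\tau]}_{\ell+1}-\varphi^{[\sqrt\tau]}_\ell\ge\tau\quad\text{on }\overline{D(3)},\qquad1\le\ell<N .
\end{equation}

\subsection*{The mismatch and the energy}
For $p\in L$, put $v_p=\frac12e^{-\omega(p)}\nabla\omega(p)$ and define the M\"obius chart
\[
\Psi_p(Y)=p+e^{-\omega(p)}\frac{Y+|Y|^2v_p}{1+2v_p\cdot Y+|v_p|^2|Y|^2},\qquad Y=(y,Y_3).
\]
It commutes with reflection in the horizontal plane. It pulls back $e^{2\omega}|dX|^2$ to $e^{2\tilde\omega}|dY|^2$, where $\tilde\omega$ is even in $Y_3$ and vanishes to first order at $0$. For $x=\Psi_p(y)$,
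\begin{equation}\label{logy}
\log|y|=\log|x-p|+\omega(p)+\tfrac12\nabla\omega(p)\cdot(x-p)+O(|x-p|^2).
\end{equation}
For $p\in L_\ell$, let the signs $+$ and $-$ refer to sheets $\ell+1$ and $\ell$. By \eqref{Gamma} there are affine functions $\mathsf a_{p,\pm}\lesssim\tau$ with
\begin{equation}\label{expand}
(e^\omega\varphi_\pm)\circ\Psi_p(y)\mp\tau_p\log\frac{2|y|}{\tau_p}-\mathsf a_{p,\pm}(y)\lesssim\tau|y|^2\qquad(\tau\le|y|\le c_0m^{-2}).
\end{equation}
This estimate, like the similar ones below, also holds for scale-invariant derivatives. The \emph{mismatch} at $p$ is $\Mc_p=\frac12(\mathsf a_{p,+}-\mathsf a_{p,-})$.

Write $A_{pp'}=A_{\ell\ell'}$ for $p\in L_\ell$ and $p'\in L_{\ell'}$. Omitting the terms with $A_{pp'}=0$, define the energy
\[
\Ec=\frac12\sum_{p\ne p'}A_{pp'}\tau_p\tau_{p'}G(p,p')+\frac12\sum_p\tau_p^2\Big(\log\frac{\tau_p}2-\frac12+\Gamma(p,p)-\omega(p)\Big).
\]

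\begin{lemma}\label{gradient}
$\Mc_p(y)=\partial_{\tau_p}\Ec+e^{-\omega(p)}\tau_p^{-1}\nabla_p\Ec\cdot y$.
\end{lemma}

\begin{proof}
We have $\frac12e^\omega(\varphi_+-\varphi_-)=\sum_{p'}A_{pp'}\tau_{p'}G(\cdot,p')$. Subtract $\tau_p\log(2|y|/\tau_p)$ using \eqref{logy}, and take the $1$-jet at $p$. By symmetry, the gradient of $\Gamma(\cdot,p)$ at $p$ is half the gradient of $\Gamma(p,p)$.
\end{proof}

\section{Balancing and non-degeneracy}

\subsection*{The family of configurations}
We will choose a large absolute constant $C_1$, and then a small absolute constant $\eps$.

\begin{assumption}\label{data}
We are given integers $N\ge2$, $q\ge3$ and $m\in q\Z$, and a real number $n$, with
\[
\log m\le n\le\eps K .
\]
For each odd $\ell<N$ we are given $n_\ell\in q\Z$ and $e_\ell\in\{0,1\}$. One of the following holds.
\begin{enumerate}[(a)]
\item $q=m$, and all $n_\ell=0$.
\item $N\ge4$, all $n_\ell\in[n,9n]$, $N(n/K)^{q/6}\le\eps$, and every $k\in q\Z$ satisfies
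\begin{equation}\label{nonres}
k\notin(K-2.6,\,K+0.1),\qquad n^2\le\eps K|K-k| .
\end{equation}
\end{enumerate}
\end{assumption}

The constants in $O(\cdot)$ do not depend on $C_1$. We write $o(1)$ for quantities which tend to zero with $\eps$ once $C_1$ is fixed, uniformly in all other data. Note that $1/n$, $1/K$ and $1/m$ are $o(1)$. A quantity is \emph{negligible} if it is smaller than any prescribed power of $1/m$ once $\eps$ is small.

The parameter $\mathbf t$ ranges over the box
\[
|\alpha_\ell|,|\beta_\ell|\le C_1n\quad(1\le\ell<N),\qquad|\mu_\ell|,|\mu'_\ell|,|\mu''_\ell|\le\tfrac1{100}\quad(\ell\text{ odd}).
\]
Here $\mu_\ell,\mu_\ell'$ are present only if $n_\ell>0$, and $\mu_\ell''$ only if $e_\ell=1$.

\emph{The weights.} Let $\Lambda$ be the lowest eigenvalue of $\gamma\Ks-\operatorname{diag}(\alpha_\ell)$. Let $\boldsymbol\tau=(\tau_\ell)$ be its positive eigenvector with $\max\tau_\ell=e^{-\Lambda}$. Then $|\Lambda-\gamma K|\le C_1n$, and
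\begin{equation}\label{Kl}
K_\ell:=(\Ks\boldsymbol\tau)_\ell/\tau_\ell=(\Lambda+\alpha_\ell)/\gamma=K+O(C_1n).
\end{equation}
So $(\tau_\ell)$, extended by $\tau_0=\tau_N=0$, is concave. Hence $\tau_{\ell\pm1}\le2\tau_\ell$ and $\tau_\ell\ge e^{-\Lambda}/N$.

\emph{The radii.} Put $\bar\beta=\sum\beta_\ell\tau_\ell^2/\sum\tau_\ell^2$. Define $s_1$ near $s_*$, and then $d_\ell=m(s_{\ell+1}-s_\ell)$, by
\begin{equation}\label{radii}
\frac K2\frac d{ds}G_0(s,s)\Big|_{s_1}=\bar\beta,\qquad
\frac m4\tau_\ell\tau_{\ell+1}\tanh\frac{d_\ell}2=\sum_{i\le\ell}(\beta_i-\bar\beta)\tau_i^2 .
\end{equation}
The last sum also equals minus the sum over $i>\ell$, and $(\tau_\ell)$ is unimodal. Therefore $d:=\max|d_\ell|=O(C_1Nn/m)$, and
\begin{equation}\label{offset}
md^2=O(C_1^2n^2/K),\qquad|s_\ell-s_1|=o(1/m),\qquad|s_1-s_*|=O(C_1n/K).
\end{equation}

\begin{definition}
The configuration $L(\mathbf t)$ consists of the following points, where $\psi_*=\psi_0^-(s_*)$.
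\begin{enumerate}[(i)]
\item Each $L_\ell$ contains the \emph{ring} of points $e^{s_\ell+i\theta}$, $\theta\in\frac{\pi\ell}m+\frac{2\pi}m\Z$, with weight $\tau_\ell$.
\item For odd $\ell$, $L_\ell$ contains the \emph{polygon} of $n_\ell$ points $\rho_\ell e^{2\pi ij/n_\ell}$, with weight $\tau_\ell'$. Here
\[
\tau_\ell'=(1+\mu_\ell)\tau_\ell/\psi_*,\qquad\rho_\ell^2=(1+\mu_\ell)(1+\mu_\ell')n_\ell/\Lambda .
\]
\item If $e_\ell=1$, $L_\ell$ contains the origin, with weight $(1+\mu_\ell'')\tau_\ell/\psi_*$.
\end{enumerate}
The points in (ii) and (iii) form the \emph{core} of $L_\ell$.
\end{definition}

We describe variations of the ring and polygon points by
\[
\zeta_p=\dot\tau_p,\qquad\xi_p=\tau_p\dot s_p,\qquad\eta_p=\tau_p\dot\theta_p .
\]
Let $Z$ be the space of invariant variations for which each of $\zeta,\xi,\eta$ has mean zero on every ring and every polygon, with its $\ell^2$ norm. In case (a), $Z=0$.

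For $\mathbf z\in Z$, let $L(\mathbf t,\mathbf z)$ be obtained from $L(\mathbf t)$ by adding the variation $e^{-\Lambda}\mathbf z$ to the coordinates $(\tau_p,s_p,\theta_p)$. Points in equal or adjacent gaps of $L(\mathbf t)$ are at least $c_0/m$ apart. So there is an absolute constant $C_2\ge10$ such that, for $|\mathbf z|\le m^{-3C_2}$, the derivatives of order at most three of $e^{2\Lambda}\Ec$ in these scaled variables are bounded by $m^{C_2}$. We always assume $|\mathbf z|\le m^{-3C_2}$. Since $|\log\tau|=(1+o(1))\gamma K$ and $K\ge\eps^{-1}\log m$, the number $\tau$ is negligible and $L(\mathbf t,\mathbf z)$ is admissible.

\subsection*{The balancing estimates}
In the field of a polygon at a ring, or of a ring at a polygon, the non-zero Fourier modes have order at least $n$. By \ref{modes}(ii) they contribute $O(m\rho_\ell^{n/2})$ relative to the weights. This is negligible, since $\rho_\ell=o(1)$ and $n\ge\log m$. The remaining interactions respect the symmetry of each ring and each polygon. Hence
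\begin{equation}\label{residual}
\text{the $Z$-component of the gradient of $e^{2\Lambda}\Ec$ at $L(\mathbf t)$ is negligible.}
\end{equation}

\begin{lemma}\label{balance}
At $L(\mathbf t)$ the following hold.
\begin{enumerate}[(i)]
\item On ring $\ell$, $\ \tau_\ell^{-1}\partial_{\tau_p}\Ec=\alpha_\ell+O(n)$ and $\tau_\ell^{-2}\partial_{s_p}\Ec=\beta_\ell+O(n)$.
\item On polygon $\ell$, $\ -\frac{\psi_*}{\Lambda\tau_\ell}\partial_{\tau_p}\Ec=\mu_\ell+o(1)$ and $-\frac2{n_\ell\tau_\ell'^2}\partial_{s_p}\Ec=\mu_\ell'+o(1)$.
\item At the origin of $L_\ell$, $\ -\frac{\psi_*}{\Lambda\tau_\ell}\partial_{\tau_p}\Ec=\mu''_\ell+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cores contribute $O(n)$ to both expressions. By \ref{quad} and \eqref{offset},
\[
\tau_\ell^{-1}\partial_{\tau_p}\Ec=K_\ell G_0(s_1,s_1)-\Lambda+O(n).
\]
Here $G_0(s_1,s_1)=\gamma+o(n/K)$, so \eqref{Kl} gives the first claim. For the second, $S$ contributes $\bar\beta K_\ell/K+O(\log m)$. By \ref{sums} and \eqref{radii}, $F$ contributes
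\[
\frac m{4\tau_\ell}\Big(\tau_{\ell+1}\tanh\frac{d_\ell}2-\tau_{\ell-1}\tanh\frac{d_{\ell-1}}2\Big)=\beta_\ell-\bar\beta .
\]

(ii), (iii) The gaps adjacent to an odd gap have no core. Up to negligible terms, the field $\sum A_{pp'}\tau_{p'}G(\cdot,p')$ of the rings near the origin is
\begin{equation}\label{well}
B_\ell\psi_0^-,\qquad B_\ell=(1+o(1))\Lambda\tau_\ell/\psi_* .
\end{equation}
The field of the other core points at a core point is $O(\tau_\ell n\log(K/n))=o(\Lambda\tau_\ell)$. At a polygon point its $s$-derivative is $(1+o(1))\tau_\ell'n_\ell/2$. Finally $\log\tau_p=-(1+o(1))\Lambda$ and $\partial_s\psi_0^-=-(1+o(1))\rho_\ell^2/2$. The claims follow.
\end{proof}

\begin{lemma}\label{isordered}
The configuration $L(\mathbf t,\mathbf z)$ is ordered.
\end{lemma}

\begin{proof}
For a regular $j$-gon we have $\prod|x-p|=|x^j-p^j|$, and $\Gamma$ is $C^1$. So with truncation at $a=m^{-2}$, the sum of $G(x,p)$ over ring $\ell'$ is $mG_0(s,s_{\ell'})+O(\log m)$ on $\overline{D(3)}$. The sum over a core is $O(n\log(K/n))$. The perturbation $\mathbf z$ changes the weighted sums by $o(\tau)$. Thus
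\[
\tfrac12e^\omega\big(\varphi^{[a]}_{\ell+1}-\varphi^{[a]}_\ell\big)=\Lambda\tau_\ell\big(G_0(s,s_*)/\gamma+o(1)\big)\ge c_0\Lambda\tau_\ell .
\]
Lowering $a$ to $\sqrt\tau$ decreases the left side only on the discs $D_p(m^{-2})$ with $p\in L_\ell$. There it drops by at most $(\frac12+o(1))\Lambda\tau_p$, and $\tau_p\le1.02\,\tau_\ell G_0(s,s_*)/\gamma$.
\end{proof}

\subsection*{Non-degeneracy}

\begin{proposition}\label{nondeg}
In case (b), every eigenvalue of the Hessian $\mathsf H$ of $\Ec$ on $Z$ at $L(\mathbf t)$ has absolute value at least $1$.
\end{proposition}

\begin{proof}
We complexify and drop the reflection symmetry. By the min-max principle, it suffices to find complementary subspaces $Z_\pm$ on which $\pm\mathsf H$ is at least the squared norm. We construct them mode by mode.

\emph{Step 1: the ring modes.} Up to negligible terms, the ring part of $\mathsf H$ splits over the variations
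\[
(\zeta_p,\xi_p,\eta_p)=(\zeta_\ell,\xi_\ell,\eta_\ell)e^{ik\theta_p},\qquad k\in q\Z,\quad3\le|k|\le m/2 .
\]
We may take $k>0$. Let $\mathsf H_k$ be the resulting Hermitian form on $\zeta,\xi,\eta\in\mathbb C^{N-1}$, divided by $m$. Inner products are antilinear in the first entry. Put $v=(\xi,\eta)$ and
\[
\Dc(\xi)=\ip\xi{(\Ks-\operatorname{diag}K_\ell)\xi}=\frac m2\sum_{\ell=1}^{N-2}\tau_\ell\tau_{\ell+1}\Big|\frac{\xi_{\ell+1}}{\tau_{\ell+1}}-\frac{\xi_\ell}{\tau_\ell}\Big|^2,\qquad\Dc(v)=\Dc(\xi)+\Dc(\eta).
\]
The kernel of $\Dc$ is $\mathbb C\boldsymbol\tau$. By \eqref{Kl}, the component $\xi^\perp$ of $\xi$ orthogonal to $\boldsymbol\tau$ satisfies
\begin{equation}\label{gap}
\Dc(\xi)\ge(1+2c-o(1))K|\xi^\perp|^2 .
\end{equation}
We measure errors in the norm
\[
\|\cdot\|^2=K|\zeta|^2+K(1+|\lambda|)|v|^2+m\Dc(v),\qquad\lambda=k(K-k)/K .
\]
By \eqref{nonres} and \eqref{offset},
\begin{equation}\label{small}
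kn^2/K+mkd^2=o(K|\lambda|).
\end{equation}

The self-energies and the cores contribute $-\gamma K|\zeta|^2+o(\|\cdot\|^2)$ to $\mathsf H_k$. The interaction of the rings contributes
\begin{multline*}
\sum_{\ell,\ell'}A_{\ell\ell'}\sum_\vartheta\Big[e^{-ik\vartheta}(\bar\zeta_\ell+\bar\xi_\ell\partial_s+\bar\eta_\ell\partial_\vartheta)(\zeta_{\ell'}+\xi_{\ell'}\partial_{s'}-\eta_{\ell'}\partial_\vartheta)\\
+\frac{\tau_{\ell'}}{\tau_\ell}\big(2\re(\bar\zeta_\ell\xi_\ell)\partial_s+|\xi_\ell|^2\partial_s^2+|\eta_\ell|^2\partial_\vartheta^2\big)\Big]G(s_\ell,s_{\ell'},\vartheta).
\end{multline*}
Here $\vartheta$ runs over the angles from a point of ring $\ell$ to the other points of ring $\ell'$. Terms which are odd in $\vartheta$ have cancelled. We treat $S$ and $F$ separately, and put $w=\zeta-ik\eta$.

For $S$, Lemma \ref{quad} replaces each sum by $m$ times a Fourier coefficient at $s=s'=s_1$. The zeroth coefficient of $\partial_s^2S$ is $-VG_0$. With $\gamma_k,\gamma_k',\gamma_k''$ evaluated at $s_1$, the contribution of $S$ is
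\[
\big(\gamma_k+\tfrac1{2k}\big)\ip w{\Ks w}+2\gamma_k'\re\ip w{\Ks\xi}+\big(\gamma_k''-\tfrac k2\big)\ip\xi{\Ks\xi}-V_*\gamma K|\xi|^2+o(\|\cdot\|^2).
\]

For $F$ we use the exact sums in \ref{sums}.
\begin{itemize}
\item The $\xi\xi$ terms are $\frac12k(m-k)|\xi|^2$ plus, for each pair of adjacent rings,
\[
-\tfrac12\mathsf s_0'\,\tau_\ell\tau_{\ell+1}\Big|\frac{\xi_{\ell+1}}{\tau_{\ell+1}}-\frac{\xi_\ell}{\tau_\ell}\Big|^2+(\mathsf s_k'-\mathsf s_0')\re(\bar\xi_\ell\xi_{\ell+1}).
\]
Their sum is $\frac k2\ip\xi{\Ks\xi}-\frac{k^2}2|\xi|^2-(1+o(1))\frac m4\Dc(\xi)+O(mkd^2)|\xi|^2$.
\item The $\eta\eta$ terms are the same with the opposite sign, since $F$ is harmonic.
\item The $\zeta\zeta$ terms are $-\frac1{2k}\ip\zeta{\Ks\zeta}+O(\log m)|\zeta|^2$, by \ref{quad}.
\item The $\zeta\eta$ terms are $\re\ip\zeta{-i(2k-\Ks)\eta}+O(kd)|\zeta||\eta|$.
\item The $\zeta\xi$ terms are $2\re\sum_{\ell\ne\ell'}A_{\ell\ell'}\bar\zeta_\ell\big(\frac{\tau_{\ell'}}{\tau_\ell}\mathsf s_0\xi_\ell-\mathsf s_k\xi_{\ell'}\big)=O(d)|\zeta|\big(\sqrt{m\Dc(v)}+k|v|\big)$.
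\item Since $\mathsf c_k'$ is odd, the $\xi\eta$ terms are $\sum O(mkd)|\bar\xi_\ell\eta_{\ell+1}-\bar\xi_{\ell+1}\eta_\ell|=O(kd)|v|\sqrt{m\Dc(v)}$.
\end{itemize}
By \eqref{small} all the error terms are $o(\|\cdot\|^2)$. Adding up, we obtain
\begin{multline}\label{Hk}
\mathsf H_k=\gamma_k\ip w{\Ks w}+2\gamma_k'\re\ip w{\Ks\xi}+\gamma_k''\ip\xi{\Ks\xi}-\gamma K|\zeta|^2-V_*\gamma K|\xi|^2\\
+2\re\ip\zeta{-ik\eta}+\tfrac{k^2}2(|\eta|^2-|\xi|^2)+\tfrac m4(\Dc(\eta)-\Dc(\xi))+o(\|\cdot\|^2).
\end{multline}

\emph{Step 2: replacing $\Ks$ by $K$.} Since $0\le\Ks-\operatorname{diag}K_\ell\le2m$,
\[
|(\Ks-K)\xi|\le o(K)|\xi|+\sqrt{2m\Dc(\xi)},
\]
and likewise for $\eta$. So in any term with bounded coefficient in which $\Ks$ acts on $\xi$ or $\eta$, we may replace $\Ks$ by $K$ at the cost $o(\|\cdot\|^2)$.

By \ref{modes}(i), this leaves the $\zeta\zeta$ term and $\frac k2\ip\xi{\Ks\xi}-\frac k2\ip\eta{\Ks\eta}$. We have
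\[
\ip\xi{\Ks\xi}=K|\xi|^2+\Dc(\xi)+\sum(K_\ell-K)|\xi_\ell|^2 .
\]
The last sum is of second order along $\boldsymbol\tau$. Indeed, by the spectral gap of $\Ks$,
\[
0\le\sum(K_\ell-K)\tau_\ell^2=\ip{\boldsymbol\tau}{(\Ks-K)\boldsymbol\tau}\le K^{-1}|(\Ks-K)\boldsymbol\tau|^2=O(C_1^2n^2/K)|\boldsymbol\tau|^2 .
\]
Together with \eqref{gap}, $k\le m$ and \eqref{small}, this gives
\[
k\Big|\sum(K_\ell-K)|\xi_\ell|^2\Big|\le CC_1^2\Big(\frac{kn^2}K|\xi|^2+\sqrt{\frac{kn^2}K}\,|\xi|\sqrt{m\Dc(\xi)}\Big)=o(\|\cdot\|^2).
\]
The same holds for $\eta$. Therefore
\begin{equation}\label{Hk2}
\mathsf H_k=\gamma_k\ip\zeta{(\Ks-K)\zeta}+K\mathsf B+\big(\tfrac m4-\tfrac k2\big)(\Dc(\eta)-\Dc(\xi))+o(\|\cdot\|^2),
\end{equation}
where
\begin{align}
\mathsf B&=\gamma_k|w|^2+2\gamma_k'\re\ip w\xi+(\gamma_k''-V_*\gamma)|\xi|^2-\gamma|\zeta|^2+\tfrac2K\re\ip\zeta{-ik\eta}+\tfrac{k^2}{2K}(|\eta|^2-|\xi|^2)\label{B1}\\
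&=-\gamma|\zeta|^2+\big(\tfrac\lambda2-V_*\gamma\big)|\xi|^2-\tfrac\lambda2|\eta|^2+\big(\tfrac{2k}K-1\big)\re\ip\zeta{-i\eta}+O(\tfrac1k)(|\zeta|^2+|v|^2).\label{B2}
\end{align}
The first term of \eqref{Hk2} is non-positive, and we will take $\zeta=0$ on $Z_+$.

\emph{Step 3: the signs.} We show that $\pm\mathsf H_k\ge c_0\|\cdot\|^2$ on suitable subspaces $Z_\pm$. Since $N\ge4$, we have $K\le0.3m$ and $4c^2-1\ge1$. By \eqref{nonres} there are two cases.

Suppose $k\ge K+0.1$, so that $\lambda\le-0.1$ and $1/k=o(1)$. Take $Z_+=\{\zeta=\xi=0\}$ and $Z_-=\{\eta=0\}$. The claim follows from \eqref{Hk2} and \eqref{B2}. The term $m\Dc$ in the norm is controlled by $(\frac m4-\frac k2)\Dc$ if $k\le0.4m$, and by $K|\lambda||v|^2\ge c_0m^2|v|^2$ otherwise.

Suppose $3\le k\le K-2.6$, so that $2.6-o(1)\le\lambda\le K/4$. Take
\[
Z_+=\{\zeta=0,\ \xi\in\mathbb C\boldsymbol\tau,\ \eta\perp\boldsymbol\tau\},\qquad Z_-=\{\xi\perp\boldsymbol\tau,\ \eta\in\mathbb C\boldsymbol\tau\}.
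\]
Consider first the component orthogonal to $\boldsymbol\tau$. Its coefficient in $K\mathsf B$ has size at most $K^2/8+O(K)$. On the other hand $\frac m4-\frac k2\ge\frac m4(2c-1)$, and $\frac m4(2c-1)(1+2c)K\ge K^2/1.2$. So by \eqref{gap} this component contributes at least $c_0m\Dc(v)$ with the required sign. Its cross terms have coefficients $O(K)$ and are $o(\|\cdot\|^2)$.

Next let $\xi\in\mathbb C\boldsymbol\tau$. We use \eqref{B1}, $V_*\gamma\le1$, and $2\gamma_k''\ge\sqrt{k^2-4}\ge k-2.4/k$. The coefficient of $|\xi|^2$ in $2\mathsf B$ is then at least
\[
f(k)=\lambda-2-2.4/k .
\]
This function is concave, with $f(3)=0.2-o(1)$ and $f(K-2.6)=0.6-o(1)$. Hence $f\ge\max(0.1,\lambda-2.8)\ge c_0(1+\lambda)$.

It remains to show $\mathsf B\le-c_0(|\zeta|^2+(1+\lambda)|\eta|^2)$ when $\xi=0$. If $k$ exceeds a large absolute constant, this follows from \eqref{B2}, because $|2k/K-1|\le1$ and $2\gamma\lambda=\lambda/\sigma\ge2.59/2.5>1$. For bounded $k$, \eqref{B1} reads
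\[
\mathsf B=\gamma_k|\zeta-ik\eta|^2-\gamma|\zeta|^2+o(|\zeta|^2+|\eta|^2),
\]
and $\gamma_k<0$.

\emph{Step 4: the polygons.} This is the classical computation for a ring of vortices \cite{Ha}. Consider polygon $\ell$ and a mode $3\le k\le n_\ell/2$. By \eqref{Gamma}, the terms in $\Gamma$ involving a derivative contribute $o(n)$. The field of a point at the origin is linear in $s$ up to such terms. By \eqref{well}, the rings add $B_\ell\partial_s^2\psi_0^-/\tau_\ell'=-(1+\mu_\ell'+o(1))n_\ell$ to the $\xi\xi$ entry.

By \ref{sums}, with $n_\ell$ in place of $m$, the $\zeta\zeta$, $\xi\xi$ and $\eta\eta$ entries are therefore
\[
-\gamma K+o(K),\qquad\tfrac12k(n_\ell-k)-(1+\mu_\ell')n_\ell+o(n),\qquad-\tfrac12k(n_\ell-k)+o(n).
\]
The $\zeta\eta$ entry is $O(n)$. Since $\frac12k(n_\ell-k)\ge1.4n_\ell$ and $n=o(K)$, the form is at least $c_0n$ times the squared norm on $Z_+=\{\zeta=\eta=0\}$. It is at most $-c_0n$ times the squared norm on $Z_-=\{\xi=0\}$.

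\emph{Step 5: the coupling.} Let $Z_\pm$ now be the direct sums of the subspaces above. The margin is $c_0K$ on the rings and $c_0n$ on the polygons. Our variations are invariant under rotation by $2\pi/q$ and have mean zero. So only the modes $G_k$ with $|k|\ge q$ couple a ring to a polygon.

Each ring or polygon interacts with at most three of the other kind, and $\rho_\ell\le(n/K)^{1/3}$. By \ref{modes}(ii) the coupling has norm at most
\[
C\sqrt{mn}\,(n/K)^{q/6}\le CN(n/K)^{q/6}\sqrt{Kn}=o(\sqrt{Kn}),
\]
so it is absorbed. Thus $\pm\mathsf H$ is at least $c_0n\ge1$ times the squared norm on $Z_\pm$.
\end{proof}

\section{The initial surfaces}

In this section and the next, the configuration is any admissible one. We also fix an invariant family $\kappa=(\kappa_p)$ of affine functions with $|\kappa_p|\le1$. These adjust the heights and tilts of the bridges.

\subsection*{The obstruction space}
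The space $\mathcal J=\operatorname{span}(x_1,x_2,\phi^-)$ consists of solutions of $\Lc u=0$. Since $\phi^--r\phi^-_r\ge1$, its elements are in bijection with their $1$-jets at any point. Let $\mathcal B$ be the space of invariant families $b=(b_{p,\pm})$ of elements of $\mathcal J$. We identify $b_{p,\pm}$ with the $1$-jet at $0$ of $(e^\omega b_{p,\pm})\circ\Psi_p$.

Let $\chi_p$ be a radial cutoff equal to $1$ on $D_p(m^{-2})$ and supported in $D_p(2m^{-2})$. Put
\[
b^{(j)}=\sum_{p\in L_{j-1}}\chi_pb_{p,+}+\sum_{p\in L_j}\chi_pb_{p,-}.
\]
Define $b^0\in\mathcal B$ and the matched solutions $u_j$ by
\begin{equation}\label{b0}
b^0_{p,\pm}=\tau\kappa_p\mp\Mc_p,\qquad u_j=\varphi_j+(b^0)^{(j)} .
\end{equation}
Then $u_\pm$ satisfy \eqref{expand} with the same affine function $\mathsf a_p=\frac12(\mathsf a_{p,+}+\mathsf a_{p,-})+\tau\kappa_p$.

\subsection*{The surfaces and their mean curvature}
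Take the catenoid $(\tau_p\cosh t\,e^{i\vartheta},\tau_pt)$. Rotate it about a horizontal axis and translate it vertically, so that its plane of symmetry becomes the graph of $\mathsf a_p$. Call the result $\mathbb K_p$. For $|y|\sim\sqrt\tau$, its ends are the graphs of $\pm\tau_p\log(2|y|/\tau_p)+\mathsf a_p$ up to an error $\lesssim\tau^3|y|^{-2}$.

The chart $\Psi_p$ takes the graph of such a function $f$ to the graph of a function $u$ with
\[
(e^\omega u)\circ\Psi_p-f=O(|f||y|^2+f^2|\nabla f|).
\]
Hence over $\sqrt\tau\le|x-p|\le2\sqrt\tau$, the ends of $\Psi_p(\mathbb K_p)$ are graphs which differ from $u_\pm$ by $\lesssim\tau^2$.

The \emph{initial surface} $M$ consists of the pieces of $\Psi_p(\mathbb K_p)$ over $D_p(\sqrt\tau)$ and the graphs of the $u_j$ outside the discs $D_p(2\sqrt\tau)$, $p\in L_{j-1}\sqcup L_j$. On the annuli in between we interpolate with a cutoff. The surface is connected and immersed. It has $N$ ends and genus $|L|-N+1$.

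On sheet $j$, including its half-bridges, put $\varrho=\min(m^{-2},\operatorname{dist}(x,L_{j-1}\sqcup L_j))$. On a bridge, $\varrho$ is comparable to $\tau_p\cosh t$. We orient $M$ so that $\nu$ is close to $(-1)^je_3$ on the flat part of sheet $j$. Let $\mathbf n$ be a vector field along $M$ equal to $\nu$ where $\varrho\le\tau^{3/4}$ and to $(-1)^je_3$ where $\varrho\ge2\tau^{3/4}$, interpolated by a cutoff.

For a function $\phi$ on $M$, let $M_\phi=\{X+\phi\mathbf n\}$, and let $\Nc(\phi)$ be the value of $(H+\frac12X\cdot\nu)/(\nu\cdot\mathbf n)$ on $M_\phi$. Where $\varrho\ge2\sqrt\tau$, formula \eqref{graph} gives
\begin{equation}\label{Nouter}
\Nc(\phi)=(-1)^j(\Lc-\Qc)\big(u_j+(-1)^j\phi\big).
\end{equation}
For $b\in\mathcal B$, let $\mathcal Wb$ be the function on $M$ equal to $(-1)^j\Lc b^{(j)}$ on sheet $j$. It is supported where $\varrho=m^{-2}$.

We use the following norms on $M$. Over $D(4)$, $\|E\|_0$ and $\|\phi\|_2$ are the suprema of $\varrho^{1/2}\|E\|_{C^{0,1/2}}$ and $\varrho^{-3/2}\|\phi\|_{C^{2,1/2}}$. Here the H\"older norms are taken on balls of radius $\varrho/10$, rescaled to unit size. To these we add the largest of the planar norms of Section 3 on the $N$ sheets over $\{r\ge3\}$, omitting the term $|u(0)|$.

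\begin{lemma}\label{errors}
We have $\|\Nc(0)-\mathcal Wb^0\|_0\lesssim\tau^{5/4}$. If $\Nc'$ is the linearisation of $\Nc$ at $0$ and $\|\phi\|_2,\|\phi'\|_2\le\tau$, then
\[
\|\Nc(\phi)-\Nc(\phi')-\Nc'(\phi-\phi')\|_0\lesssim(\|\phi\|_2+\|\phi'\|_2)\|\phi-\phi'\|_2 .
\]
\end{lemma}

\begin{proof}
The mean curvature of $\mathbb K_p$ in $e^{2\tilde\omega}|dY|^2$ is $-2e^{-\tilde\omega}\nabla\tilde\omega\cdot\nu$. On $\mathbb K_p$ we have $\nabla_y\tilde\omega\lesssim\varrho$ and $\partial_3\tilde\omega=O(|Y_3|)\lesssim\tau$. The horizontal part of $\nu$ is $\lesssim\tau/\varrho$. So this mean curvature is $\lesssim\tau$. The interpolation adds $\lesssim\tau^2\varrho^{-2}$. Hence $\varrho^{1/2}\Nc(0)\lesssim\tau^{5/4}$ where $\varrho\le2\sqrt\tau$.

Elsewhere the error is $\Qc(u_j)\lesssim\tau^3\varrho^{-4}\langle x\rangle^{-1/2}$, which satisfies the required bound.

For the second claim, rescale by $1/\varrho$ over $D(4)$. The geometry of $M$ becomes bounded and $\phi$ acquires size $\varrho^{1/2}\|\phi\|_2$. So the quadratic terms of $\Nc$ have size $\lesssim\|\phi\|_2^2$, and similarly for differences. Over $\{r\ge3\}$, use \eqref{Nouter} and the formula for $\Qc$.
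\end{proof}

\section{The linearised equation on the initial surfaces}

\begin{proposition}\label{linear}
There is a linear map $E\mapsto(\phi,b)$ on invariant functions such that $\Nc'\phi=E-\mathcal Wb$ and $\|\phi\|_2+|b|\lesssim\|E\|_0$.
\end{proposition}

\begin{proof}
By a Neumann series, it suffices to solve the equation up to an error $\lesssim\tau^{1/16}\|E\|_0$. Let $\|E\|_0=1$. Use a cutoff to write $E=E^{out}+E^{in}$, with supports in $\{\varrho\ge\tau^{1/4}\}$ and $\{\varrho\le2\tau^{1/4}\}$.

\emph{The sheets.} On each sheet, regard $E^{out}$ as a function on $\R^2$ and solve $\Lc u=E^{out}$. We use the Green's function for the part supported in $D(4)$, and \ref{plane} for the rest. Let $p$ be a pole of this sheet and $|x-p|=\varrho$. Split the Green's integral at $|x'-p|=2\varrho$, and use $|E^{out}|\lesssim\varrho^{-1/2}$ and $|\nabla^2G|\le C|x-x'|^{-2}$. This gives
\[
u(p),\ \nabla u(p)\lesssim1,\qquad\nabla u(x)-\nabla u(p)\lesssim\min(\varrho^{1/2},\tau^{-1/8}\varrho).
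\]
Choose $b\lesssim1$ so that $u-(-1)^jb^{(j)}$ vanishes to first order at every pole. Near the poles this function is $\lesssim\min(\varrho^{3/2},\tau^{-1/8}\varrho^2)$. By Schauder estimates, so are its scaled derivatives.

Now cut it off on $2\sqrt\tau\le\varrho\le4\sqrt\tau$. The cutoff causes an error of norm $\lesssim\tau^{1/4-1/8}$. By \eqref{Nouter}, replacing $\Lc$ with $\Nc'$ causes an error $\lesssim\tau$.

\emph{The bridges.} Identify the component of $\{\varrho\le2\tau^{1/8}\}$ at $p$ with a piece of the Euclidean catenoid of waist $\hat\tau=e^{-\omega(p)}\tau_p$, using $\Psi_p$ and vertical projection. After rescaling by $1/\varrho$, the two surfaces are $\lesssim\tau^{1/8}$ apart in every $C^k$. Also $\mathbf n-\nu\lesssim\tau^{1/4}$, and the term $\frac12X\cdot\nu$ has relative size $O(\varrho)$. So, in operator norm, $\Nc'$ differs by $\lesssim\tau^{1/8}$ from
\[
J=(\hat\tau\cosh t)^{-2}\big(\partial_t^2+\partial_\vartheta^2+2\sech^2t\big).
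\]

We solve $J\phi=E^{in}$ on the whole catenoid. For the Fourier modes $0$ and $\pm1$, take zero Cauchy data at $t=0$. The potential is integrable, so the Cauchy kernel is $O(e^{|t-t'|})$.

On the other modes, $-\partial_t^2-\partial_\vartheta^2-2\sech^2t\ge2$, and we take the $H^1$ solution. Its $L^2(d\vartheta)$ norm is a subsolution for the operator $T=-\partial_t^2+4-2\sech^2t$, with right side the norm of $(\hat\tau\cosh t)^2E^{in}$. For $a=1$ and $a=\frac32$ we have $T\cosh^at\ge(2-a)\cosh^at$, so these functions are barriers.

In both cases $\phi\lesssim\min(\varrho^{3/2},\tau^{1/8}\varrho)$, and Schauder estimates give the same for the scaled derivatives. Cutting off $\phi$ on $\tau^{1/8}\le\varrho\le2\tau^{1/8}$ causes an error $\lesssim\tau^{1/8-1/16}$. The sum of the two solutions is the required approximate solution.
\end{proof}

\begin{proposition}\label{glue}
There is $\tilde b\in\mathcal B$ with $|\tilde b|\le\tau^{6/5}$, depending continuously on the admissible configuration and on $\kappa$, with the following property. If $b^0=\tilde b$ and the configuration is ordered, then there is $\phi$ with $\|\phi\|_2\lesssim\tau^{5/4}$ such that $M_\phi$ is an invariant, properly embedded self-shrinker with $N$ asymptotically conical ends.
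\end{proposition}

\begin{proof}
Apply \ref{linear} to $E=\mathcal Wb^0-\Nc(\phi)+\Nc'\phi$. By \ref{errors}, this defines a contraction of the ball $\|\phi\|_2\le\tau^{6/5}$. Its fixed point satisfies
\[
\Nc(\phi)=\mathcal W(b^0-\tilde b),\qquad\|\phi\|_2+|\tilde b|\lesssim\tau^{5/4}.
\]
Identify the initial surfaces for nearby data by diffeomorphisms which are vertical projections over $\{r\ge3\}$. Each operation above is then continuous under bounded, locally uniform convergence. The Neumann series and the Picard iteration converge uniformly. So $\tilde b$ is continuous.

Suppose $b^0=\tilde b$. Then $M_\phi$ is a self-shrinker, and it is smooth by elliptic regularity.

\emph{Embeddedness.} Write $\bar\varphi_j=\varphi_j^{[\sqrt\tau]}$. On $\{r\ge3\}$ we have $\Lc r>0$ and $\Lc r^2<0$. Since $\bar\varphi_j$ grows at most linearly, the maximum principle extends \eqref{ordered} to
\begin{equation}\label{sep}
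\bar\varphi_{\ell+1}-\bar\varphi_\ell\ge\tau\max(1,r/3)\quad\text{on }\R^2 .
\end{equation}
Outside its own discs $D_p(\sqrt\tau)$, sheet $j$ of $M_\phi$ is a graph within $\tau^{6/5}\langle x\rangle$ of $\bar\varphi_j$. Over $D_p(\sqrt\tau)$, $p\in L_\ell$, the bridge is a small perturbation of a catenoid, so it is embedded. It lies between $\bar\varphi_\ell-\tau^{6/5}$ and $\bar\varphi_{\ell+1}+\tau^{6/5}$. Bridges in equal or adjacent gaps lie over disjoint discs. Every other pair of pieces is separated by \eqref{sep}. Thus $M_\phi$ is properly embedded.

\emph{The ends.} Each end is the graph of a function $u$ with $\nabla u$ bounded and $\nabla^2u=O(r^{-1/2})$. The equation gives $ru_r-u=O(r^{-1/2})$, so $u/r$ converges uniformly. The graphs of $\sqrt{-t}\,u(x/\sqrt{-t})$ move by mean curvature with bounded gradient. By the interior estimates of \cite{EH}, they converge smoothly away from the origin to a cone as $t\uparrow0$. By \eqref{sep} the $N$ cones meet only at the origin.
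\end{proof}

\section{Main results}

\subsection*{Existence}

\begin{proposition}\label{exist}
If $\eps$ is small enough, any data as in \ref{data} give a connected, properly embedded, $\mathbf D_q$-invariant self-shrinker with $N$ asymptotically conical ends and genus
\[
(N-1)(m-1)+\sum_{\ell\text{ odd}}(n_\ell+e_\ell).
\]
\end{proposition}

\begin{proof}
By \ref{isordered} and \ref{glue}, it suffices to solve $b^0=\tilde b$ for the configuration $L(\mathbf t,\mathbf z)$. By \eqref{b0} and \ref{gradient}, this equation has the form
\[
\kappa=\kappa^*,\qquad\nabla(e^{2\Lambda}\Ec)=\mathbf e,
\]
where the gradient is taken in the scaled variables. The right sides are invariant and continuous in $(\mathbf t,\mathbf z,\kappa)$. They are $\lesssim\tau^{1/5}$, hence negligible. At the origin the linear parts of $\Mc_p$ and $\tilde b_{p,\pm}$ vanish by symmetry.

Put $\mathbf f=\nabla(e^{2\Lambda}\Ec)-\mathbf e$. It is determined by its $Z$-component $\mathbf f_Z$ and by one number for each coordinate of $\mathbf t$. These numbers are the means of its $\zeta$- and $\xi$-components over the rings and polygons, and its $\zeta$-components at the origin. Normalise them as in \ref{balance}, and call the resulting vector $\mathbf f_0$. Consider the continuous map
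\[
(\mathbf t,\mathbf z,\kappa)\longmapsto(\mathbf t-\mathbf f_0,\ \mathbf z-\mathsf H^{-1}\mathbf f_Z,\ \kappa^*).
\]

By \ref{balance}, the first component lies in the box if $C_1$ is large and then $\eps$ is small. The effects of $\mathbf z$ and $\mathbf e$ on $\mathbf f_0$ are $o(1)$. By \ref{nondeg}, \eqref{residual} and Taylor's formula, the second component has norm at most $m^{C_2}|\mathbf z|^2$ plus a negligible term. This is less than $m^{-3C_2}$. The third component is negligible.

So the map preserves a compact convex set. Brouwer's theorem gives a fixed point, at which $\mathbf f=0$ and $\kappa=\kappa^*$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for all $N\ge2$.
\begin{enumerate}[(i)]
\item For every $m\ge CN^2\log N$ there is a $\mathbf D_m$-invariant, connected, properly embedded self-shrinker of genus $(N-1)(m-1)$ with $N$ asymptotically conical ends.
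\item For every $g\ge CN^3\log N$ there is a connected, properly embedded self-shrinker of genus $g$ with $N$ asymptotically conical ends.
\end{enumerate}
For fixed $N$ these surfaces converge as varifolds to $N\R^2$ as the genus tends to infinity.
\end{theorem}

\begin{proof}
Fix $\eps\le e^{-12}$ as in \ref{exist}. If $m\ge CN^2\log N$ with $C$ large, then $\log m\le\eps K$. Case (a) of \ref{data}, with $n=\log m$ and all $e_\ell=0$, gives (i).

For (ii) we need $T=g+N-1$ bridges. If $N\le3$, write $T=(N-1)m+e_1$ with $e_1\in\{0,1\}$ and use case (a).

Let $N\ge4$. The number of odd gaps is $N'=\lfloor N/2\rfloor$. Put $m_0=T/(N-1)$ and $K_0=m_0(1-c)$, so that $K_0\ge2C\log N$. Suppose we have chosen
\[
3\le q\le\min(n,N'+1),\qquad m\in q\Z\cap[m_0-4n,\,m_0-2n].
\]
Then $3N'n\le T-(N-1)m\le8N'n$. Choose the $e_\ell$ so that $\sum e_\ell<q$ and $\sum e_\ell\equiv T\pmod q$. The number $T-(N-1)m-\sum e_\ell$ is a multiple of $q$. Divide it as evenly as possible into $N'$ multiples $n_\ell$ of $q$. Then $n_\ell\in[n,9n]$ and the genus is $g$. Moreover $|K-K_0|\le20n/N^2$.

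It remains to choose $q$, $n$ and $m$ so that the other conditions of \ref{data}(b) hold. Let $N_0$ be large depending on $\eps$, and let $C$ be large depending on $N_0$.

\emph{Case 1: $K_0\ge\max(N,N_0)^{10}$.} By the choice of $C$, this covers all $N\le N_0$. Take $q=3$ and $n=K_0^{1/3}$. As $m$ runs through the multiples of $3$, $K$ increases in steps $3(1-c)\ge6/N^2$. The step is less than $0.3$ if $N\ge8$, and is irrational if $4\le N\le7$. So within any $O(N^2)$ consecutive steps, $K$ falls in $[2.6,2.9]+3\Z$. Since $n\ge N_0N^2$, we can choose such an $m$ in the required interval. Then \eqref{nonres} holds, because $10n^2\le\eps K$. Also $N(n/K)^{1/2}\le2NK_0^{-1/3}\le\eps$ and $\log m\le n\le\eps K$.

In the remaining cases $N>N_0$ and $K_0<N^{10}$, so $\log m\le12\log N$. We take $n=q\le\sqrt N$ and any $m\in q\Z$ in the required interval. Then $|K-K_0|\le1$.

\emph{Case 2: $\sqrt N\le K_0<N^{10}$.} There are at most nine integers within distance $4$ of $K_0$. Each has at most $101$ prime factors which are at least $N^{1/10}$. So some prime $q\in[N^{1/10},2N^{1/10}]$ divides none of them. Then $\operatorname{dist}(K,q\Z)\ge3$. Also $n^2\le\eps K$, $\log m\le n$ and $N(n/K)^{q/6}\le N2^{-q/6}\le\eps$.

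\emph{Case 3: $K_0<\sqrt N$.} Put $h=\lceil4/\eps\rceil$ and $q=\lfloor K_0/(h+\frac12)\rfloor$. Since $K_0\ge2C\log N$, we have $q\ge12\log N\ge\log m$. Also $K=(h+\frac12)q+O(h)$, so $\operatorname{dist}(K,q\Z)\ge q/3$. As $q\le\eps K/3$, \eqref{nonres} holds. Finally $N(n/K)^{q/6}\le N\eps^{q/6}\le\eps$.

This proves (ii). For fixed $N$, $\tau$ decays exponentially in $m$ as the genus grows. So the sheets converge to the plane and the total area of the bridges tends to zero.
\end{proof}

\subsection*{Sharpness}
We use the following theorem of Brendle and Tsiamis \cite[Theorem 1.1]{BT}. Let $\Sigma$ be a properly embedded self-shrinker. If $f$ has finite $H^1$ norm and mean zero with respect to the weight $e^{2\omega}$, then
\begin{equation}\label{poincare}
\int_\Sigma|\nabla f|^2e^{2\omega}\ge\frac14\int_\Sigma f^2e^{2\omega}.
\end{equation}

\begin{proposition}\label{lower}
Let $\Sigma\subset\R^3$ be a properly embedded self-shrinker which is the union of disjoint connected pieces $\Sigma_1,\dots,\Sigma_N$ and $T$ disjoint annuli, each joining two consecutive pieces. Suppose that $\int_{\Sigma_j}e^{2\omega}\ge1$ for all $j$, and that each annulus is conformal to a cylinder of circumference $2\pi$ and length at least $h$. Then
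\[
\operatorname{genus}(\Sigma)+N-1\ge T\ge\frac{h(N^3-N)}{96\pi}.
\]
\end{proposition}

\begin{proof}
The first inequality follows from the Euler characteristic. Let $f=j$ on $\Sigma_j$, and extend $f$ linearly along the cylinders. Then $\int|\nabla f|^2e^{2\omega}\le2\pi T/h$. For any constant $a$,
\[
\int(f-a)^2e^{2\omega}\ge\sum_j(j-a)^2\ge\frac{N^3-N}{12}.
\]
Apply \eqref{poincare}.
\end{proof}

The surfaces of \ref{main} satisfy these hypotheses with $h=\frac12|\log\tau|\ge\log N$. For stackings with $h\ge\log N$, the proposition requires $g\ge c_0N^3\log N$ once $N$ is large. When $T=(N-1)m$ it requires $m\ge c_0N^2\log N$.

\begin{remark}
The threshold on $m$ must grow with $N$, whatever the shape of the bridges. Suppose that $\Sigma$ has $N$ conical ends which are graphs over $\R^2$. Suppose also that its conformal compactification has a sphere as quotient by a rotation of order $m$, as in \cite{SZ}. Apply Hersch's balancing argument \cite{He} to the quotient map and use \eqref{poincare}. This gives $\frac1{4\pi}\int_\Sigma e^{2\omega}\le8m$. By Huisken's monotonicity formula, the left side is at least the density of the asymptotic cone, which is at least $N$. Hence $m\ge N/8$.
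\end{remark}

\appendix
\section{Sums over regular polygons}

\begin{lemma}\label{quad}
Let $f$ be a function on $[-\pi,\pi]\setminus\{0\}$ with $|f|\le C(1+|\log|\vartheta||)$ and $|f'|\le C/|\vartheta|$. Let $\Theta$ be a coset of $\frac{2\pi}m\Z$ in $\R/2\pi\Z$, and let $|k|\le m/2$. Then
\[
\sum_{\vartheta\in\Theta,\ |\vartheta|\ge\pi/m}f(\vartheta)e^{-ik\vartheta}=\frac m{2\pi}\int_{-\pi}^\pi f(\vartheta)e^{-ik\vartheta}\,d\vartheta+O(\log m).
\]
This applies to $F$, and to the derivatives of $S$ of order at most two, when $s,s'$ lie within $1/m$ of a number $s_1$ near $s_*$. In these cases the integral may be evaluated at $s=s'=s_1$.
\end{lemma}

\begin{proof}
Setting $f=0$ for $|\vartheta|<\pi/m$ changes the right side by $O(\log m)$. It leaves a function whose supremum and total variation are $O(\log m)$. So it suffices to prove an error bound $O(1)$ for the characteristic function of an arc. We may take the arc to be a union of cells of length $2\pi/m$ centred on $\Theta$.

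Put $a=\pi k/m$. The sum is $a/\sin a$ times the integral term, and the integral term is at most $1/|a|$ in absolute value. This gives the bound.

The last two claims follow from \eqref{Gamma}. Moving $s$ and $s'$ to $s_1$ changes the integrand by at most $C\min(1+|\log|\vartheta||,\,1/(m|\vartheta|))$.
\end{proof}

\begin{lemma}\label{sums}
Let $0<k\le m/2$.
\begin{enumerate}[(i)]
\item At $\delta=0$ we have $\partial_\delta F=0$. Summing over the non-zero $\vartheta\in\frac{2\pi}m\Z/2\pi\Z$,
\[
\sum e^{-ik\vartheta}\partial_\vartheta F=-i\Big(\frac m2-k\Big),\qquad\sum(1-e^{-ik\vartheta})\partial_\delta^2F=\frac{k(m-k)}2 .
\]
\item Summing over $\vartheta\in\frac\pi m+\frac{2\pi}m\Z$ modulo $2\pi$, we have $\sum e^{-ik\vartheta}\partial_\delta F=\mathsf s_k(\delta)$ and $\sum e^{-ik\vartheta}\partial_\vartheta F=-i\mathsf c_k(\delta)$, where
\[
\mathsf s_k=\frac m2\,\frac{\sinh((\frac m2-k)\delta)}{\cosh(m\delta/2)},\qquad
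\mathsf c_k=\frac m2\,\frac{\cosh((\frac m2-k)\delta)}{\cosh(m\delta/2)} .
\]
The formula for $\mathsf s_k$ also holds for $k=0$. If $m|\delta|\le d\le1$, then
\begin{gather*}
\mathsf s_0=O(md),\qquad\mathsf s_k-\mathsf s_0=O(kd),\qquad\mathsf c_k=\tfrac m2+O(kd),\qquad\mathsf c_k'=O(mkd),\\
\mathsf s_0'=\tfrac{m^2}4(1+O(d^2)),\qquad\mathsf s_k'-\mathsf s_0'=-\tfrac{mk}2+O(mkd^2).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
At $\delta=0$ we have $\partial_\vartheta F=\frac12\cot\frac\vartheta2$ and $\partial_\delta^2F=\frac14\csc^2\frac\vartheta2$. So (i) consists of the classical cotangent and cosecant sums.

For (ii), insert the Fourier series of $F$. Only the frequencies $k+jm$ survive, with sign $(-1)^j$, and they form geometric series. The estimates follow from Taylor expansion in $m\delta$ and $k/m$.
\end{proof}

\end{document}
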